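\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[margin=30mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{examples}[theorem]{Examples}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand\ten{\otimes}
\newcommand\by{\times}
\newcommand\co{\colon}
\newcommand\eps{\epsilon}
\newcommand\cA{\mathcal{A}}
\newcommand\cG{\mathcal{G}}
\newcommand\cU{\mathcal{U}}
\newcommand\cX{\mathcal{X}}
\newcommand\cY{\mathcal{Y}}
\newcommand\bT{\mathbb{T}}
\newcommand\bV{\mathbb{V}}
\newcommand\rH{\mathrm{H}}
\newcommand\op{\mathrm{opp}}
\newcommand\id{\mathrm{id}}
\newcommand\Perf{\mathrm{Perf}}
\newcommand\Ps{\mathrm{Ps}}
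\newcommand\Mor{\mathrm{Mor}}
\newcommand\per{\mathrm{per}}
\newcommand\thick{\mathrm{thick}}
\newcommand\Hom{\mathrm{Hom}}
\newcommand\End{\mathrm{End}}
\newcommand\map{\mathrm{map}}
\newcommand\Spec{\mathrm{Spec}\,}
\newcommand\LLim{\varinjlim}

\begin{document}

\begin{abstract}
We determine when moduli functors of dg modules, evaluated on differential graded associative algebras, admit Artin atlases. For a dg algebra, the prestacks of perfect modules and of Morita morphisms are both geometric if and only if the algebra is proper with pseudo-coherent diagonal. This covers smooth proper dg algebras, proper connective dg algebras, and flat proper schemes with arbitrary singularities. For perfect modules alone, we give a necessary and sufficient criterion valid for all dg categories. Local properness is necessary but not sufficient, which answers a question of Pridham.
\end{abstract}

\title{Atlases for non-commutative moduli of dg modules}
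\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

Families of modules, sheaves or complexes can be parametrised by non-commutative rings. In \cite{NC}, Pridham builds on this to develop a theory of derived NC prestacks, which are functors from connective differential graded associative algebras (DGAAs) to spaces. No Grothendieck topology is involved, so an atlas has to be surjective on points with values in every DGAA. Neither descent nor Artin approximation is available to help construct one.

A dg category $\cA$ over a commutative ring $R$ gives rise to two such prestacks. The first, $\Perf_{\cA}$, sends $B$ to the space of perfect $\cA\ten B$-modules. The second, $\Mor(\cA,-)$, sends $B$ to the space of $\cA$--$B$-bimodules which are perfect over $B$. The main geometricity results of \cite{NC} (Proposition 2.52 and Corollary 2.53) show that $\Perf_{\cA}$ is an $\infty$-geometric Artin prestack when $\cA$ is $R$, or an ordinary algebra finite and flat over $R$. Remark 2.54 of that paper asks whether this extends to DGAAs and dg categories. It constructs cotangent complexes for locally proper $\cA$, and leaves the existence of atlases open.

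This paper answers that question. Call a DGAA almost smooth if its diagonal bimodule is pseudo-coherent, meaning that it can be approximated to arbitrarily high order by perfect bimodules. Our main result, Theorem \ref{mainthm}, says that \emph{$\Perf_A$ and $\Mor(A,-)$ are both $\infty$-geometric if and only if $A$ is proper and almost smooth}. For proper $A$, geometricity of $\Mor(A,-)$ is by itself equivalent to almost smoothness. The same holds for geometricity of $\Perf_A$ when $D(A)$ is weakly approximable in the sense of Neeman \cite{Nee}. Smooth proper DGAAs and proper connective DGAAs are almost smooth, and so are the DGAAs describing flat proper schemes over a Noetherian ring.

For $\Perf_{\cA}$ alone, Theorem \ref{criterion} gives a necessary and sufficient condition with no hypothesis on the dg category $\cA$. For a DGAA, it says that $\Perf_A$ is $\infty$-geometric exactly when $A$ is proper and perfectness of $A$-modules is an open condition in families. The second requirement cannot be omitted: by Proposition \ref{counterex}, there is no atlas for the two-dimensional algebra $k[\eps]/(\eps^2)$ when $\eps$ has negative chain degree. We do not know whether geometricity of $\Perf_A$ by itself forces almost smoothness.

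The closest commutative result is the theorem of To\"en and Vaqui\'e \cite{TV}, that moduli stacks of objects in dg categories of finite type are locally geometric. Their use of linear stacks and retracts adapts to our setting, and shows that $\Mor(\cA,-)$ is $\infty$-geometric for $\cA$ of finite type (Proposition \ref{TVprop}). Singular algebras are not of finite type, and the new ingredient for treating them is the prestack of perfect modules $P$ equipped with a section of $P\ten_{\cA}E\to P$, for a perfect bimodule $E$ mapping to the diagonal. This is always geometric, and our atlases are extracted from it. Finiteness conditions on the diagonal close to almost smoothness appear in work of Efimov \cite[Appendix B]{Efi}. Neeman's theory of approximation \cite{Nee} lies behind much of \S\ref{almostsn}.

The paper has three sections.

In \S\ref{geomsn}, we recall geometric NC prestacks and establish the permanence properties we need, including closure under retracts.

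In \S\ref{perfsn}, we construct the prestacks of sections and deduce the general criterion, Theorem \ref{criterion}. The section ends with the counterexample.

In \S\ref{almostsn}, we construct atlases for proper almost smooth DGAAs (Theorems \ref{perfthm} and \ref{morthm}). We then prove the converse statements by evaluating the prestacks on very large non-commutative algebras.

\subsubsection*{Notation}

We fix a commutative ring $R$ and use chain gradings, with $M[1]_n=M_{n-1}$. A module is $n$-connective if $\rH_i=0$ for $i<n$, connective if it is $0$-connective, coconnective if $\rH_i=0$ for $i>0$, and discrete if it is both. These terms always refer to the underlying complex.

Tensor products, $\Hom$-complexes, limits and colimits are all derived, and $\ten$ means $\ten_R$. We put $A^e=A\ten A^{\op}$. Modules are right modules unless otherwise stated. We write $D(A)$ for the derived $\infty$-category, $\per(A)$ for its compact objects, $\thick(X)$ for the thick subcategory generated by $X$, and $X^{(J)}$ for a sum of copies of $X$ indexed by a set $J$. Base change along $B\to B'$ is denoted $M\mapsto M_{B'}$.

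\tableofcontents

\section{Geometric NC prestacks}\label{geomsn}

\subsection{The setup}

A prestack will mean a functor from the $\infty$-category of connective DGAAs over $R$ to spaces. The functor corepresented by $B$ is denoted $\Spec B$ and called affine. The letters $B,B',B_0$ always denote connective DGAAs. We write $\pi^0F$ for the restriction of $F$ to discrete algebras.

\begin{definition}
A morphism $G\to F$ of prestacks is:
\begin{enumerate}
\item an epimorphism if $\pi_0G(B)\to\pi_0F(B)$ is surjective for all $B$;
\item l.f.p.\ if $\LLim G(B_i)\simeq G(B)\by_{F(B)}\LLim F(B_i)$ for all filtered colimits $B=\LLim B_i$;
\item formally submersive if $G(B')\to G(B)\by_{F(B)}F(B')$ is surjective on $\pi_0$ for all square-zero extensions $B'\to B$;
\item submersive if it is l.f.p.\ and formally submersive, and open if it is a submersive monomorphism.
\end{enumerate}
A chart for $F$ is a submersive morphism $U\to F$ with $U$ affine. An atlas is a chart which is an epimorphism.
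\end{definition}

\begin{definition}
Let $\cG_0$ be the class of affine prestacks. Let $\cG_{n+1}$ consist of those $F$ having an atlas $U$ with $U\by_FU\in\cG_n$. Say that $F$ is sqc (strongly quasi-compact) geometric if it lies in some $\cG_n$, and $\infty$-geometric if it is a filtered union of open sqc geometric subfunctors. A morphism $G\to F$ is representable if $G\by_FV$ is sqc geometric for all affine $V$ over $F$.
\end{definition}

These are the Artin prestacks of \cite[\S 2]{NC}, in the inductive form of \cite[Remarks 2.3 and 2.34]{NC}. The passage to hypergroupoid presentations is \cite[Theorem 4.15]{stacks}. The same definitions apply to functors on discrete algebras.

A prestack $F$ is homogeneous if it preserves fibre products along square-zero extensions, and nilcomplete if $F(B)\simeq\varprojlim F(\tau_{\le n}B)$ for all $B$. Suppose that $F$ is homogeneous, that $x\in F(B)$, and that $N$ is a connective $B$-bimodule. The fibres of $F(B\oplus N[i])\to F(B)$ over $x$ then form a spectrum $\bT_x(F)(N)$, whose formation commutes with finite limits in $F$. We say that $F$ has a cotangent complex at $x$ if this functor is $\Hom_{B^e}(L,-)$ for a bounded below bimodule $L$.

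For a morphism $G\to F$ of homogeneous prestacks, let $\bT_x(G/F)$ be the fibre of $\bT_x(G)\to\bT_x(F)$. A square-zero extension of $B$ by $I$ is a fibre product $B\by_{B\oplus I[1]}B$, by \cite[Lemma 1.12]{NC}. Hence
\begin{equation}\label{subm}
G\to F\text{ is formally submersive}\iff\pi_{-1}\bT_x(G/F)(N)=0\text{ for all }x\text{ and }N.
\end{equation}

We will use the following two results.

\begin{theorem}[{\cite[Proposition 2.52 and Corollary 2.49]{NC}}]\label{prithm}\
\begin{enumerate}
\item The prestack $\Perf$ of perfect complexes is $\infty$-geometric.
\item A prestack $F$ is $\infty$-geometric if and only if $\pi^0F$ is $\infty$-geometric and $F$ is homogeneous, is nilcomplete, and has cotangent complexes at all points.
\end{enumerate}
\end{theorem}

\subsection{Permanence properties}

The next lemma holds, with the same proof, for functors on discrete algebras.

\begin{lemma}\label{perm}\
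\begin{enumerate}
\item Each $\cG_n$ is closed under fibre products. If $F\in\cG_{n+1}$ and $V,V'$ are affine over $F$, then $V\by_FV'\in\cG_n$.
\item If $F$ is sqc geometric with atlas $U$, and $G\by_FU$ is sqc geometric for some morphism $G\to F$, then $G$ is sqc geometric.
\item Retracts of sqc geometric prestacks are sqc geometric.
\item If $U\to F$ is a chart and $U\by_FU$ is sqc geometric, then the image of $U$ is sqc geometric and open in $F$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Affines are closed under fibre products, so assume that $\cG_n$ is. The maps from $V$ and $V'$ lift to an atlas $U$ with $U\by_FU\in\cG_n$, giving
\[
V\by_FV'=V\by_U(U\by_FU)\by_UV'\in\cG_n.
\]
Now take $F\to H\leftarrow G$ in $\cG_{n+1}$, with atlases $U_F$ and $U_G$. An atlas $W$ of $U_F\by_HU_G$ is an atlas of $F\by_HG$. Its fibre square over $F\by_HG$ is $(W\by_FW)\by_{W\by_HW}(W\by_GW)$, which lies in $\cG_n$.

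(2) An atlas $W$ of $G'=G\by_FU$ is an atlas of $G$, and $W\by_GW=W\by_{G'}(U\by_FW)$.

(3) Take $i\co F\to G$ and $r\co G\to F$ with $ri\simeq\id$. Retracts of affines are affine, so we argue by induction and assume that $G\in\cG_{n+1}$. Let $u\co U\to G$ be an atlas and put $p=ru$. Then $U\by_FU$ is a retract of the fibre product $U\by_GU$ formed using $ip$ on both sides. It is therefore sqc geometric, by (1) and induction. By (2), so is $G'=G\by_{r,F,p}U$. The fibre product $F\by_{i,G,u}U$ is the fibre product of the two maps $(ip,\id),(u,\id)\co U\to G'$, so it is sqc geometric. Applying (2) to $i$ finishes the proof.

(4) The chart is an atlas of its image $F'$, with the same fibre square. The two conditions for $F'\to F$ to be submersive follow by lifting points of $F'$ to $U$.
\end{proof}

Consequently, representable morphisms are closed under composition, and a prestack representable over an $\infty$-geometric prestack is $\infty$-geometric. Every point of an $\infty$-geometric prestack lifts to a chart. The converse holds in the following form.

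\begin{lemma}\label{chartlemma}
Let $F$ be a prestack which preserves filtered colimits and finite products, and has representable diagonal. If every point of $F$ lifts to a chart, then $F$ is $\infty$-geometric.
\end{lemma}
\begin{proof}
Charts are l.f.p.\ over $R$, so their images form a set. These images are open and sqc geometric by Lemma \ref{perm}(4), and they cover $F$. Two charts $\Spec B$ and $\Spec B'$ define a point of $F(B\by B')$. The image of any chart through this point contains both, so the system is filtered.
\end{proof}

\begin{lemma}\label{tgtlemma}
Let $F$ be $\infty$-geometric and $x\in F(B)$. Then:
\begin{enumerate}
\item $\bT_x(F)$ preserves products of connective bimodules;
\item there is an $n$ such that $\pi_i\bT_x(F)(N)=0$ for all $i>n$ and all discrete $N$;
\item for $i\ge2$, the functor $\pi_i\bT_x(F)$ preserves filtered colimits of discrete bimodules.
\end{enumerate}
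\end{lemma}
\begin{proof}
We may assume that $F$ is sqc geometric. For affine $F$, the functor is corepresented by a connective bimodule, so (1) holds, as does (2) with $n=0$. In general, lift $x$ to a point $u$ of an atlas $U$, and consider the fibre sequence $\bT_u(U/F)\to\bT_u(U)\to\bT_x(F)$. The first term is a summand of $\bT_{(u,u)}(U\by_FU)$, so (1) and (2) follow by induction. For $i\ge2$ and discrete $N$, the sequence gives $\pi_i\bT_x(F)(N)\cong\pi_{i-1}\bT_u(U/F)(N)$. This proves (3), since $U\to F$ is l.f.p.
\end{proof}

\subsection{Linear prestacks}

\begin{definition}
For a perfect $B^e$-module $H$, let $\bV(H)$ be the prestack over $\Spec B$ sending a $B$-algebra $B'$ to $\Omega^\infty(H\ten_{B^e}B')$. For $\sigma\in\bV(H)(B)$, let $Z(\sigma)$ be the prestack of nullhomotopies of $\sigma$. This is the fibre product of the sections $\sigma$ and $0$.
\end{definition}

These prestacks are homogeneous and l.f.p.\ over $\Spec B$. Their relative tangent spectra are $H\ten_{B^e}N$ and $(H\ten_{B^e}N)[-1]$ respectively.

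\begin{lemma}\label{linlemma}
The prestacks $\bV(H)$ and $Z(\sigma)$ are sqc geometric.
\end{lemma}
\begin{proof}
It suffices to treat $\bV(H)$. If $H$ has Tor-amplitude $\le0$, then its dual $H^\vee$ is connective, and $\bV(H)$ is represented by the tensor algebra of $H^\vee$ over $B$.

If $H$ has Tor-amplitude $\le n$ with $n\ge1$, choose a triangle $H'\to H\to H''$ of perfect modules, with $H'$ of Tor-amplitude $\le0$ and $H''$ $1$-connective. Then $\bV(H')\to\bV(H)$ is an epimorphism, and is submersive by \eqref{subm}. Its fibre square is $\bV(H'\oplus H''[-1])$, and this module has Tor-amplitude $\le n-1$. We conclude by induction.
\end{proof}

\begin{lemma}\label{connlemma}
For a perfect left or right $B$-module $L$, the subfunctor of $\Spec B$ on which $L$ becomes $n$-connective is open and sqc geometric.
\end{lemma}
\begin{proof}
Choose a triangle $L'\xrightarrow{\sigma}L\to L''$ of perfect modules, with $L'$ of Tor-amplitude $<n$ and $L''$ $n$-connective. If $\sigma_{B'}$ is null, then $L_{B'}$ is a summand of $L''_{B'}$, so is $n$-connective. Conversely, if $L_{B'}$ is $n$-connective, then $\Hom_B(L',L\ten_BN)$ is $1$-connective for every connective $B'$-bimodule $N$. Hence $Z(\sigma)\to\Spec B$ is submersive, and its image is the subfunctor in question. Apply Lemma \ref{perm}(4) to an atlas of $Z(\sigma)$.
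\end{proof}

\section{Moduli of perfect modules}\label{perfsn}

\subsection{Perfect and pseudo-perfect modules}

Let $\cA$ be a small dg category over $R$. It is locally proper if each $\cA(X,Y)$ is perfect over $R$. For a DGAA, we just say proper.

\begin{definition}
Let $\Perf_{\cA}(B)$ be the space of perfect $\cA\ten B$-modules. Let $\Ps_{\cA}(B)$ be the space of pseudo-perfect modules, meaning $\cA\ten B$-modules $M$ with each $M(X)$ perfect over $B$.
\end{definition}

Thus $\Ps_{\cA}=\Mor(\cA^{\op},-)$, and by \cite{Toe} its value at $B$ is the space of dg functors $\cA^{\op}\to\per(B)$. The prestack $\Perf_{\cA}$ preserves finite products and filtered colimits (see \cite[\S 2]{TV}).

If a prestack of modules is homogeneous, its tangent spectra can be computed from its loop spaces, which are spaces of automorphisms. This gives
\begin{equation}\label{tgt}
\bT_M(N)\simeq\Hom_{\cA\ten B}(M,M\ten_BN)[1].
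\end{equation}

\begin{lemma}\label{hgslemma}
The prestack $\Ps_{\cA}$ is homogeneous and nilcomplete. Suppose that $\cA$ is locally proper. Then $\Perf_{\cA}\subset\Ps_{\cA}$, and a module over a square-zero extension $B'\to B$ is perfect whenever its base change to $B$ is. In particular, $\Perf_{\cA}$ is homogeneous.
\end{lemma}
\begin{proof}
The functor $B\mapsto\per(B)$ preserves the limits in the definitions of homogeneity and nilcompleteness. Indeed, full faithfulness of the comparison functors can be checked on the free module, and essential surjectivity follows from Theorem \ref{prithm}. This proves the first statement.

Let $I$ be the kernel of $B'\to B$. Every $\cA\ten B'$-module $N$ is functorially an extension of the $\cA\ten B$-modules $N\ten_{B'}I$ and $N\ten_{B'}B$, and both functors preserve sums. So $\Hom(M,-)$ preserves sums when $M_B$ is compact.
\end{proof}

We abbreviate ``homotopically finitely presented'' to h.f.p. The h.f.p.\ DGAAs, with no connectivity assumption, are the retracts of finite colimits of free algebras on one generator. They are smooth, and every DGAA is a filtered colimit of them \cite[\S 2]{TV}. The algebra $R\by R$ is h.f.p., by \cite[Lemma 1.15]{NC}.

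\begin{lemma}\label{homlemma}
Let $\cA$ be locally proper, and take $P\in\Perf_{\cA}(B)$ and $M\in\Ps_{\cA}(B)$. The prestacks parametrising the following data are sqc geometric and l.f.p.\ over $\Spec B$:
\begin{enumerate}
\item morphisms $P\to M$;
\item equivalences $P\to M$, provided that $M$ is perfect or $\cA$ is a DGAA;
\item morphisms of DGAAs $K\to\End(P)$, for a given h.f.p.\ DGAA $K$;
\item decompositions of $P$ as a sum of two modules.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $\Hom_{\cA\ten B}(P,M\ten_BN)\simeq H\ten_{B^e}N$ for a $B^e$-module $H$. This is perfect, as one checks on representable $P$. So the prestack in (1) is $\bV(H)$.

If $M$ is perfect, an equivalence is a morphism together with a left and a right homotopy inverse. These data form a finite limit of prestacks of type (1). If $\cA$ is a DGAA, a morphism is an equivalence when its underlying map of $B$-modules is, which reduces us to the previous case for $\cA=R$.

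If $K$ is free on one generator, the prestack in (3) is of type (1). The general case follows by taking finite limits and retracts, using Lemma \ref{perm}. Finally, (4) is the case $K=R\by R$ of (3).
\end{proof}

In particular, $\Perf_{\cA}$ has representable diagonal. We also obtain the NC analogue of the main theorem of \cite{TV}.

\begin{proposition}\label{TVprop}
For an h.f.p.\ DGAA $K$, the forgetful morphism $\Ps_K\to\Perf$ is representable and l.f.p. Hence $\Mor(\cA,-)$ is $\infty$-geometric for every dg category $\cA$ of finite type.
\end{proposition}
\begin{proof}
The fibre over $L$ parametrises morphisms $K^{\op}\to\End(L)$, so Lemma \ref{homlemma}(3) applies. A dg category of finite type is by definition Morita equivalent to an h.f.p.\ DGAA, and $\Perf$ is $\infty$-geometric.
\end{proof}

\subsection{Prestacks of sections}

In this subsection, $\cA$ is locally proper.

\begin{definition}
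An approximation is a perfect $\cA$-bimodule $E$ with a morphism $E\to\cA$ to the diagonal. We write $\sigma\co\cA\to C$ for its cone, and $\sigma_M\co M\to M\ten_{\cA}C$ for the induced natural transformation. A module $M$ is $E$-bounded if $\sigma_M$ is null, or equivalently if $M\ten_{\cA}E\to M$ has a section.

Let $Y_E$ be the prestack of perfect $\cA\ten B$-modules $P$ equipped with such a section.
\end{definition}

The diagonal is the filtered colimit of all approximations, so every perfect module is $E$-bounded for some $E$.

If $M$ is pseudo-perfect, then $M\ten_{\cA}E$ is perfect. The fibre of $Y_E\to\Perf_{\cA}$ over $P$ is therefore of the form $Z(\sigma_P)$. So this morphism is representable and l.f.p., with
\begin{equation}\label{Ytgt}
\bT(Y_E/\Perf_{\cA})(N)\simeq\Hom_{\cA\ten B}(P,P\ten_{\cA}C\ten_BN)[-1].
\end{equation}

\begin{proposition}\label{Yprop}
The prestack $Y_E$ is $\infty$-geometric. If $\cA$ is a DGAA, then the forgetful morphism $Y_E\to\Perf$ is representable.
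\end{proposition}
\begin{proof}
Choose $G\in\per(\cA)$ with $E\in\thick(G^\vee\ten G)$, where $G^\vee$ is the dual left module. If $\cA$ is a DGAA, take $G=\cA$. For a morphism of DGAAs $K\to\End(G)$, put $E_K=G^\vee\ten_KG$, with its evaluation map to $\cA$.

When $K=\End(G)$, evaluation becomes an equivalence on applying $\Hom(G^\vee\ten G,-)$, so $E\to\cA$ factors through it. As $E$ is compact, $E\to\cA$ then factors through $E_K$ for some h.f.p.\ $K$. This $E_K$ is perfect because $K$ is smooth. The resulting morphism $Y_E\to Y_{E_K}$ is representable, since both sides are representable over $\Perf_{\cA}$.

Consider the functor $j_!=-\ten_KG$ from $K\ten B$-modules to $\cA\ten B$-modules, and its right adjoint $j^*=\Hom_{\cA}(G,-)$. The counit at $P$ is $P\ten_{\cA}E_K\to P$. Smoothness of $K$ implies that $j_!$ sends pseudo-perfect modules to perfect modules. Local properness implies that $j^*$ sends perfect modules to pseudo-perfect modules.

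Let $Z$ be the prestack of modules $Q\in\Ps_K(B)$ equipped with a decomposition $j_!Q\simeq P\oplus P'$. Let $Z'\subset Z$ be the subfunctor on which the map $Q\to j^*P$, adjoint to the projection, is an equivalence. By Lemma \ref{homlemma}, both morphisms in $Z'\to Z\to\Ps_K$ are representable.

To give a decomposition of $j_!Q$ is to give a module $P$, a morphism $j_!Q\to P$, and a section of that morphism. On $Z'$, the pair $(Q,\,j_!Q\to P)$ is $j^*P$ with the counit, so is determined by $P$. Thus $Z'\simeq Y_{E_K}$. The composite $Y_E\to\Ps_K\to\Perf$ is therefore representable, by Proposition \ref{TVprop}. It sends $P$ to $\Hom_{\cA}(G,P)$, which proves both statements.
\end{proof}

\subsection{A criterion for geometricity}

\begin{definition}
A submersive neighbourhood of a morphism $B\to B_0$ is a factorisation $B\to B'\to B_0$ with $\Spec B'\to\Spec B$ submersive.
\end{definition}

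\begin{theorem}\label{criterion}
For any small dg category $\cA$ over $R$, the following are equivalent.
\begin{enumerate}
\item The prestack $\Perf_{\cA}$ is $\infty$-geometric.
\item The dg category $\cA$ is locally proper, and each $P_0\in\Perf_{\cA}(B_0)$ admits an approximation $E$ with the following property. For every $B\to B_0$ and $P\in\Perf_{\cA}(B)$ with $P_{B_0}\simeq P_0$, the module $P$ becomes $E$-bounded on some submersive neighbourhood of $B\to B_0$.
\end{enumerate}
If $\cA$ is a DGAA, they are also equivalent to:
\begin{enumerate}
\item[(3)] The DGAA $\cA$ is proper, and for every $B\to B_0$ and $M\in\Ps_{\cA}(B)$ with $M_{B_0}$ perfect, the module $M$ becomes perfect on some submersive neighbourhood of $B\to B_0$.
\end{enumerate}
\end{theorem}
\begin{proof}
Write $F=\Perf_{\cA}$.

\smallskip
$(1)\Rightarrow(2)$. Take $X\in\per(\cA)$ and put $H=\End(X)$. By \eqref{tgt} and Lemma \ref{tgtlemma}, the functor $H\ten-$ preserves products of connective $R$-modules, and is uniformly bounded above on discrete ones.

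Since $\bigoplus_{i\ge0}R[i]=\prod_{i\ge0}R[i]$, the same equality holds for $H$, so $H$ is bounded below. Its lowest homology group $H_m$ satisfies $\mathrm{Tor}_0^R(H_m,R^J)\cong H_m^J$ for all sets $J$, so is finitely generated. Coning off generators and repeating shows that $H$ is almost perfect. As it has finite Tor-amplitude, it is perfect \cite[Proposition 7.2.4.23]{HA}. Hence $\cA$ is locally proper.

Now choose a chart $U\to F$ through $P_0$, and an approximation $E$ for which the module on $U$ is $E$-bounded. Given $B$ and $P$, any atlas of $U\by_F\Spec B$ provides the required neighbourhood.

\smallskip
$(2)\Rightarrow(1)$. By Lemma \ref{chartlemma}, it suffices to lift a given point $P_0$ to a chart. Take $E$ as in (2), with cone $C$. Let $E'$ be the fibre of the composite
\[
\cA\xrightarrow{\sigma}C\xrightarrow{1\ten\sigma}C\ten_{\cA}C.
\]
It is an extension of $E$ and $C\ten_{\cA}E$, so is perfect by local properness. We obtain a morphism $\phi\co Y_E\to Y_{E'}$ over $F$.

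If $P$ is $E$-bounded, then every morphism $f\co P\to M$ satisfies $\sigma_Mf\simeq(f\ten C)\sigma_P\simeq0$. Taking $M$ to be a shift of $P\ten_{\cA}C\ten_BN$ has two consequences.
\begin{itemize}
\item[(a)] The map $d\phi\co\bT(Y_E/F)\to\bT(Y_{E'}/F)$ is zero on homotopy groups, by \eqref{Ytgt}.
\item[(b)] The morphism $\phi$ sends each fibre of $Y_E(B)\to F(B)$ into a single component of the corresponding fibre of $Y_{E'}(B)\to F(B)$. Indeed, the components of these fibres are torsors under $\pi_0$ of the spectra in (a), with $N=B$.
\end{itemize}

Taking $B=B_0$ in (2) shows that $P_0$ is $E$-bounded, so it lifts to some $y_0\in Y_E(B_0)$. By Proposition \ref{Yprop}, there is a chart $u\co U\to Y_{E'}$ with a point $x_0\in U(B_0)$ over $\phi(y_0)$. After replacing $U$ by a submersive neighbourhood of $x_0$, condition (2) lets us lift $U\to F$ to a morphism $s\co U\to Y_E$.

Let $W$ be the equaliser of $u$ and $\phi s$ over $F$. This is the fibre product of two sections of $U\by_FY_{E'}\to U$, so it is sqc geometric, and l.f.p.\ over $F$. By (b), the point $x_0$ lifts to $W$. At each point of $W$ there is a fibre sequence
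\[
\bT(W/F)\to\bT(U/F)\xrightarrow{du-d\phi\,ds}\bT(Y_{E'}/F).
\]
By (a), the second map agrees with $du$ on homotopy groups. Since $u$ is submersive, $du$ is surjective on $\pi_0$ and injective on $\pi_{-1}$. Hence $\pi_{-1}\bT(W/F)=0$, so $W\to F$ is submersive by \eqref{subm}. An atlas of $W$ is then a chart of $F$ through $P_0$.

\smallskip
$(1)\Rightarrow(3)$. Choose a chart $U\to F$ through $M_{B_0}$, and put $Z=U\by_{\Ps_{\cA}}\Spec B$. By Lemma \ref{homlemma}(2), $Z$ is sqc geometric and l.f.p.\ over $U\by\Spec B$. As $U$ is l.f.p.\ over $R$, the projection $Z\to\Spec B$ is l.f.p. It is formally submersive by Lemma \ref{hgslemma}. An atlas of $Z$ gives the neighbourhood.

\smallskip
$(3)\Rightarrow(2)$. Suppose that (2) fails at $P_0$. For each approximation $E$, up to equivalence, choose $B_E\to B_0$ and $P_E$ witnessing the failure. Fix a chart $\Spec S\to\Perf$ through the underlying complex of $P_0$, with universal complex $L$. Passing to submersive neighbourhoods, we may assume that each $B_E$ is an $S$-algebra and that $P_E$ has underlying complex $L\ten_SB_E$.

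Put $B=\prod_EB_E$ and $M=\prod_EP_E$. Tensoring with a perfect complex commutes with products, so $M$ has underlying complex $L\ten_SB$ and is pseudo-perfect. For the same reason,
\[
M_{B_E}\simeq P_E,\qquad M\ten_B\prod_EB_0\simeq\prod_EP_0\simeq P_0\ten_{B_0}\prod_EB_0.
\]
The last module is perfect. By (3), there is a submersive neighbourhood $B'$ of $B\to\prod_EB_0$ on which $M$ is perfect. Then $M_{B'}$ is $E$-bounded for some $E$. The pushout of $B'\leftarrow B\to B_E$ is a submersive neighbourhood of $B_E\to B_0$ on which $P_E$ is $E$-bounded, a contradiction.
\end{proof}

\begin{remark}
The equaliser $W$ is analogous to the space of fixed points of a weakly constant self-map, which is used in \cite{KECA} to construct propositional truncations.
\end{remark}

\subsection{Proper algebras without atlases}

\begin{proposition}\label{counterex}
Let $R=k$ be a field and $A=k[\eps]/(\eps^2)$, with zero differential and $\eps$ in chain degree $-d$ for some $d\ge1$. Then $\Perf_A$ is not $\infty$-geometric.
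\end{proposition}
\begin{proof}
Put $B_n=k[v]/(v^n)$, with $v$ in chain degree $d-1$. Let $P_n$ be $A\ten B_n$ with the twisted differential $\delta(1)=\eps v$. These modules are compatible under base change and $P_1=A$, so they are perfect by Lemma \ref{hgslemma}.

Suppose that $P_1$ lifts to a chart $\Spec B$, carrying a module $P$. Lifting along the square-zero extensions $B_{n+1}\to B_n$ gives morphisms $B\to B_n$ with $P\ten_BB_n\simeq P_n$. For some $N$, the module $P$ is a summand of an $N$-step extension of shifts of $A\ten B$. So every $P_n$, viewed in $D(A)$, is a summand of an $N$-step extension of sums of shifts of $A$. By induction on the number of steps, a composite of $N$ maps starting at $P_n$ vanishes in $D(A)$ if each of them is zero on homology. This is the usual ghost lemma.

The homology of $P_n$ is spanned by $\eps$ and $v^{n-1}$, so multiplication by $v$ is zero on homology. However, $v^{n-1}$ acts non-trivially on $P_n\ten_Ak\simeq k[v]/(v^n)$. This is a contradiction for $n>N$.
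\end{proof}

\begin{remarks}
For $d\le0$ the algebra is connective, and $\Perf_A$ is $\infty$-geometric by Theorem \ref{perfthm}. The bound on $d$ is thus sharp.

For $d\ge2$, the $B_n$ are the Postnikov truncations of $k[v]$, and the proof shows that $\Perf_A$ is not nilcomplete. For $d=1$ they are ordinary commutative Artinian rings. If $k$ is algebraically closed, the proof then applies verbatim to smooth charts, showing that even the stack of perfect $A$-modules on commutative algebras is not locally geometric. The assertions in \cite[Remark 2.54]{NC} about nilcompleteness and about the commutative restriction therefore need an additional hypothesis. We make no use of them.
\end{remarks}

\section{Almost smooth DGAAs}\label{almostsn}

\subsection{Definitions and examples}

For a DGAA $S$, let $D(S)_{\ge n}$ be the smallest subcategory of $D(S)$ containing $S[n]$ and closed under colimits and extensions. The subcategory $D(S)_{\ge0}$ is the aisle of a t-structure whose coaisle consists of the coconnective modules. Thus $M\in D(S)_{\ge-m}$ if and only if $\Hom_S(M,Q)$ has homology in degrees $\le m$ for all coconnective $Q$.

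\begin{definition}
An $S$-module $M$ is pseudo-coherent if for every $n$ there is a morphism $E\to M$ with $E$ perfect and with cone in $D(S)_{\ge n}$. A DGAA $A$ is almost smooth if the diagonal is a pseudo-coherent $A^e$-module.
\end{definition}

The pseudo-coherent modules form the category $\mathcal T^-_c$ of \cite{Nee}. Note that $A$ is almost smooth if and only if $A^{\op}$ is.

\begin{examples}\label{exs}\
\begin{enumerate}
\item Smooth DGAAs are almost smooth.
\item Proper connective DGAAs are almost smooth, as the skeleta of the bar resolution show. In particular, this includes the algebras of \cite[Corollary 2.53]{NC}.
\item Let $R$ be Noetherian and $X$ a flat proper $R$-scheme. Let $A$ be the endomorphism DGAA of a compact generator of $D_{qc}(X)$. Then $A$ is proper, and $D(A^e)\simeq D_{qc}(X\by_RX)$, with the diagonal corresponding to $\mathcal O_\Delta$ \cite[\S 8]{Toe}. By \cite[Theorem 4.1]{LN}, $\mathcal O_\Delta$ admits maps from perfect complexes whose cones are arbitrarily connective for the standard t-structure. By \cite{Nee}, the aisles of that t-structure and of the one generated by a compact generator contain shifts of each other. So $A$ is almost smooth.
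\item Tensor products of almost smooth DGAAs are almost smooth. Indeed, the cone of $E\ten E'\to A\ten A'$ is an extension of $E\ten C'$ and $C\ten A'$, and we may choose $E$ first and then $E'$.
\end{enumerate}
\end{examples}

The following is a version of \cite[Proposition 7.2.4.11]{HA} for non-connective algebras.

\begin{lemma}\label{pcohlemma}
Suppose that $M\in D(S)_{\ge-m}$, and that each $\rH_i\Hom_S(M,-)$ preserves filtered colimits of coconnective modules. Then $M$ is pseudo-coherent.
\end{lemma}
\begin{proof}
Assume that $m=0$. Then $M$ has a semi-free model with generators in degrees $\ge0$, so is a filtered colimit of perfect modules $E_\alpha\in D(S)_{\ge0}$. The truncation $\tau_{\le0}$ for the t-structure above preserves filtered colimits. By hypothesis, $M\to\tau_{\le0}M$ factors through some $\tau_{\le0}E_\alpha$, so $\tau_{\le0}E_\alpha\to\tau_{\le0}M$ is a split epimorphism. The cone of $E_\alpha\to M$ therefore lies in $D(S)_{\ge1}$. It again satisfies the hypothesis, and we iterate.
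\end{proof}

\subsection{Atlases for perfect modules}

For $P\in\Perf_A(B)$, write $P^\vee=\Hom_{A\ten B}(P,A\ten B)$. If $A$ is proper, this is perfect as a left $B$-module.

\begin{theorem}\label{perfthm}
If $A$ is proper and almost smooth, then $\Perf_A$ is $\infty$-geometric. More precisely, take an integer $b$ and an open sqc geometric subfunctor $O\subset\Perf$. The modules $P$ with underlying complex in $O$, and with $P$ and $P^\vee$ both $(-b)$-connective, form an open sqc geometric subfunctor $F_{b,O}\subset\Perf_A$.
\end{theorem}
\begin{proof}
Choose an approximation $E$ with cone $C\in D(A^e)_{\ge2b+1}$. Take $P\in F_{b,O}(B)$ and a connective $B$-bimodule $N$. The functor
\[
Q\mapsto\Hom_{A\ten B}(P,P\ten_AQ\ten_BN)
\]
on $A$-bimodules preserves colimits. Its value on the free bimodule is $P\ten_BN\ten_BP^\vee$, which is $(-2b)$-connective. Its value on $C$ is therefore $1$-connective.

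Taking $N=B$ shows that $P$ is $E$-bounded. By \eqref{subm} and \eqref{Ytgt}, the projection $Y_E\by_{\Perf_A}F_{b,O}\to F_{b,O}$ is thus a submersive epimorphism. Its source is sqc geometric, by Proposition \ref{Yprop} and Lemma \ref{connlemma}. The latter lemma also shows that $F_{b,O}$ is open in $\Perf_A$. So an atlas of the source is a chart of $\Perf_A$ with image $F_{b,O}$, and Lemma \ref{perm}(4) applies. Finally, $\Perf_A$ is the filtered union of the $F_{b,O}$.
\end{proof}

\begin{corollary}
Let $\cA$ be a dg category in which every finite set of objects lies in $\thick(G)$, for some $G\in\per(\cA)$ with $\End(G)$ proper and almost smooth. Then $\Perf_{\cA}$ is $\infty$-geometric. In particular, this holds for every locally proper dg category with connective $\Hom$-complexes.
\end{corollary}
\begin{proof}
Every point lies in one of the l.f.p.\ subfunctors $\Perf_{\End(G)}$. By Lemma \ref{chartlemma}, it suffices to show that these are formally submersive over $\Perf_{\cA}$.

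Let $B'\to B$ be a square-zero extension with kernel $I$, and let $P$ be perfect over $\cA\ten B'$ with $P_B\in\thick(G\ten B)$. As an extension of $P_B$ and $P_B\ten_BI$, the module $P$ lies in the localising subcategory generated by $G\ten B'$. Being compact, it lies in $\thick(G\ten B')$.
\end{proof}

\subsection{A large silting module}

For the rest of the paper, the symbol $c\ge0$ is chosen so that the proper DGAA $A$ has Tor-amplitude in $[-c,c]$ over $R$. The next construction is a weight decomposition of $A$ for a compactly generated co-t-structure, in the sense of \cite{Pau}.

\begin{lemma}\label{Tlemma}
For proper $A$, there is a connective $A$-module $T$ with the following properties.
\begin{enumerate}
\item The functor $\Hom_A(T,-)$ preserves connectivity, and every connective module receives a map from a sum of copies of $T$ which is surjective on $\rH_0$.
\item We have $A\in\thick(T)$ in $D(A)$, and $T\in\thick(V)$ in $D(R)$ for some free $R$-module $V$.
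\item Put $\Lambda=\End_A(T)$ and $T^\vee=\Hom_A(T,A)$. Then $\Lambda$ is connective, and $T$ is a perfect left $\Lambda$-module with dual $T^\vee$. For all $M\in D(A)$ we have $\Hom_A(T,M)\ten_\Lambda T\simeq M$. In particular, $T^\vee\ten_\Lambda T\simeq A$.
\end{enumerate}
\end{lemma}
\begin{proof}
Set $A_0=A$. Obtain $A_{r+1}$ from $A_r$ by coning off all maps $A[i]\to A_r$ with $i<0$, and let $A^+=\LLim A_r$. This is connective, and each $A_{r+1}/A_r$ is a sum of modules $A[i]$ with $i\le0$. For connective $M$, the tower $\Hom_A(A_r,M)$ has connective terms and connective fibres. So its limit is connective, and surjects onto $\rH_0M$. This proves (1) for $A^+$. In the same way, $\Hom_R(A^+,N)$ is $(-c)$-connective for every connective $R$-module $N$.

Choose a map to $A[c]$ from a sum of copies of $A^+$ which is surjective on $\rH_0$. Its fibre is connective, so we may repeat the process. After $c+1$ steps we obtain a map $X\to A[c]$, with $X\in\thick((A^+)^{(J)})$ for some $J$ and with $(c+1)$-connective cone. The map from $A[c]$ to this cone is null, so $A[c]$ is a summand of $X$. Put $T=(A^+)^{(J)}$. Applying the same argument to $T$ in $D(R)$, with $R$ in place of $A^+$, completes the proof of (2).

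For $X=T$, and hence for all $X\in\thick(T)$, the left $\Lambda$-module $\Hom_A(X,T)$ is perfect with dual $\Hom_A(T,X)$, and
\[
\Hom_A(T,M)\ten_\Lambda\Hom_A(X,T)\simeq\Hom_A(X,M).
\]
Taking $X=A$ gives (3).
\end{proof}

It follows that $M$ is $n$-connective if and only if $\Hom_A(T,M)$ is. We say that $T$ has finite level if $T\in\thick(A^{(J)})$ for some set $J$.

\begin{lemma}\label{levellemma}
If $A$ is proper and almost smooth, then $T$ has finite level.
\end{lemma}
\begin{proof}
Choose an approximation $E$ with cone $C\in D(A^e)_{\ge c+1}$. Since $T\ten A$ is $(-c)$-connective, $T\ten_AC$ is $1$-connective, so $\sigma_T$ is null. Thus $T$ is a summand of $T\ten_AE$, which lies in $\thick(T\ten A)\subset\thick(V\ten A)$.
\end{proof}

\subsection{Atlases for Morita morphisms}

\begin{theorem}\label{morthm}
If $A$ is proper and almost smooth, then $\Ps_A$ is $\infty$-geometric.
\end{theorem}
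\begin{proof}
For $M\in\Ps_A(B)$, formula \eqref{tgt} shows that the tangent functor is corepresented by $(M\ten_A\Hom_B(M,B))[-1]$. This is bounded below, because $A$ lies in some $D(A^e)_{\ge-m}$. By Lemma \ref{hgslemma} and Theorem \ref{prithm}(2), it remains to prove that $\pi^0\Ps_A$ is $\infty$-geometric.

So we now restrict all prestacks to discrete algebras $B$. Let $O\subset\Perf$ be open and sqc geometric, and let $F\subset\Ps_A$ be its preimage. The complexes in $O$ are all pulled back from a single atlas, so they have Tor-amplitude in some interval $[-b,b]$. We will show that $F$ is a retract of an sqc geometric prestack, which suffices by Lemma \ref{perm}(3).

Write $\Theta=\Hom_A(T,-)$. By Lemmas \ref{Tlemma} and \ref{levellemma}, there is an integer $e\ge0$ with the following property. If one of $M$ and $\Theta M$ has no homology in degrees $[i-e,i+e]$, then the other has none in degree $i$. The module $T\ten B$ generates a t-structure on $D(A\ten B)$ \cite[Proposition 1.4.4.11]{HA}. Its aisle consists of the connective modules, and $\Theta$ is t-exact for it. Denote its truncations by $t_{\le l}$ and $t_{>l}$. Put
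\[
l=b+e,\qquad n=b+3e+3.
\]

Choose an approximation $E$ with cone $C\in D(A^e)_{\ge n+b+c}$. For $M\in F(B)$, the module $M\ten_AC$ is then $n$-connective. Since $E$ is perfect, there are an h.f.p.\ DGAA $K\to A$ and a perfect $K$--$A$-bimodule $E_0$ with $E\simeq A\ten_KE_0$.

Let $G(B)$ be the space of pairs $(Q,f)$ as follows. The module $Q\in\Ps_K(B)$ has underlying complex in $O$, and $f$ is a $B$-linear map from $P:=Q\ten_KE_0$ to $Q$ with $n$-connective cone. The prestack $G$ is sqc geometric, by Proposition \ref{TVprop} and Lemmas \ref{homlemma} and \ref{connlemma}.

Let $G^+(B)$ be the space of such pairs together with an $A\ten B$-linear map $g\co P\to M$, where $M\in F(B)$ and $g$ has $(l+1)$-connective fibre. These conditions are stable under base change. The morphism $G^+\to F$ which remembers $M$ has a section, given by $Q=M|_K$ with $f$ and $g$ both the natural map $M\ten_AE\to M$.

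It remains to show that $G^+\to G$ is an equivalence. For $M\in F(B)$, the complex $\Theta M$ has homology in degrees $\le l$. So $g$ must be the truncation $P\to t_{\le l}P$, and we need only check that $t_{\le l}P\in F(B)$.

The map $f$ is an isomorphism on $\rH_j$ for $j\le n-2$, so $\rH_jP=0$ for $b<j\le n-2$. Hence $\rH_j\Theta P=0$ for $l<j\le n-2-e$, and $t_{>l}P$ is $(b+2e+2)$-connective. On the other hand, $t_{\le l}P$ has homology in degrees $\le b+2e$. It follows that the underlying $B$-module of $t_{\le l}P$ is the ordinary truncation $\tau_{\le b}P$. This is equivalent to $Q$, so lies in $O$.
\end{proof}

\subsection{Necessity of almost smoothness}

\subsubsection{Morita morphisms}

\begin{proposition}\label{morconv}
If $A$ is proper and $\Ps_A$ is $\infty$-geometric, then $A$ is almost smooth.
\end{proposition}
\begin{proof}
For $M\in\Ps_A(B)$, put $h_M(N)=\Hom_{A\ten B}(M,M\ten_BN)$. We apply Lemma \ref{tgtlemma} to the points $M\oplus M[r]$ for all $r$. It shows that, on discrete bimodules $N$, the functor $h_M$ is bounded above and all its homology groups preserve filtered colimits.

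\smallskip
\emph{Step 1.} Let $T'$ be the left $A$-module given by Lemma \ref{Tlemma} for $A^{\op}$. We claim that $T\ten_AT'$ is bounded below.

Choose a free $R$-module $V$ with $T,T'\in\thick(V)$, and an injective cogenerator $I$ of the category of $R$-modules. Put $S=\End_R(V)$ and $V^*=\Hom_R(V,I)$. Then $M=\Hom_R(V,T)$ lies in $\Ps_A(S)$, and $M'=\Hom_R(T',V)$ lies in $\Ps_A(S^{\op})$. Moreover,
\[
M\ten_SV\simeq T,\qquad M'\ten_{S^{\op}}V^*\simeq\Hom_R(T',I).
\]
All of these statements follow by replacing $T$ and $T'$ with $V$. Regard $(M,M')$ as a point over $S\by S^{\op}$, and take the discrete $S^{\op}$--$S$-bimodule $N=\Hom_R(V,V^*)$. Then
\begin{align*}
h_{(M,M')}(N)&\simeq\Hom_{A\ten S}\bigl(M,\Hom_R(V,M'\ten_{S^{\op}}V^*)\bigr)\\
&\simeq\Hom_A(T,\Hom_R(T',I))\simeq\Hom_R(T\ten_AT',I).
\end{align*}
This is bounded above, so $T\ten_AT'$ is $(-m)$-connective for some $m$.

\smallskip
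\emph{Step 2.} We show that all connective right or left $A$-modules lie in $D(A)_{\ge-m}$ or $D(A^{\op})_{\ge-m}$ respectively.

By Lemma \ref{Tlemma}(3), connective left modules $L$ are generated by $T'$ under colimits, so $T\ten_AL$ is $(-m)$-connective. Let $Q$ be a coconnective right module, and write $(-)^*=\Hom_R(-,I)$. Then $\Hom_A(T,Q^{**})=(T\ten_AQ^*)^*$ has homology in degrees $\le m$.

The map $Q\to Q^{**}$ is injective on homology, so its cone is coconnective. Repeating with the cone expresses $Q$ as the limit of a tower whose layers have the form $Q_r^{**}[-r]$, with $Q_r$ coconnective and $r\ge0$. Hence $\Hom_A(T,Q)$ has homology in degrees $\le m$. Thus $T\in D(A)_{\ge-m}$, and so is every connective right module. The argument for left modules is symmetric.

Since $T^\vee$ is $(-c)$-connective, it follows that $T^\vee\ten T$ lies in $D(A^e)_{\ge-2m-c}$. So does $A\simeq T^\vee\ten_\Lambda T$. Also, $\Gamma=T\ten_AT^\vee$ is bounded below.

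\smallskip
\emph{Step 3.} The module $T$ is itself a point of $\Ps_A(\Lambda^{\op})$. Writing $\rho N=T^\vee\ten_\Lambda N\ten_\Lambda T$ for a $\Lambda$-bimodule $N$, we have
\[
h_T(N)\simeq\Hom_{\Lambda^e}(\Gamma,N)\simeq\Hom_{A^e}(A,\rho N).
\]
As $\Gamma$ is bounded below, each homology group of $h_T(N)$, for coconnective $N$, depends only on a bounded truncation of $N$. By d\'evissage from the discrete case, these groups preserve filtered colimits of bimodules which are uniformly bounded above.

The functor $\rho$ has left adjoint $Q\mapsto T\ten_AQ\ten_AT^\vee$, which is fully faithful by Lemma \ref{Tlemma}(3). So its right adjoint $j=\Hom_{A^e}(T^\vee\ten T,-)$ is also fully faithful, giving $\rho j\simeq\id$.

Let $\{Q_\beta\}$ be a filtered system of coconnective $A$-bimodules. By Step 2, the $jQ_\beta$ are uniformly bounded above. Since $\rho$ preserves colimits,
\[
\Hom_{A^e}(A,\LLim Q_\beta)\simeq h_T(\LLim jQ_\beta)\simeq\LLim h_T(jQ_\beta)\simeq\LLim\Hom_{A^e}(A,Q_\beta).
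\]
Lemma \ref{pcohlemma} now shows that the diagonal is pseudo-coherent.
\end{proof}

\subsubsection{Perfect modules}

Let $\cX_a\subset D(A)$ be the smallest class which contains $A[i]$ for $|i|\le a$ and is closed under sums, extensions and summands. The next definition is that of \cite{Nee}, with $A$ as the compact generator. A different generator would only change the constant.

\begin{definition}
The category $D(A)$ is weakly approximable if there are an integer $a>0$ and a t-structure with aisle $\cU$ such that:
\begin{enumerate}
\item $A[a]\in\cU$, and all objects of $\cU$ are $(-a)$-connective;
\item every $M\in\cU$ lies in a triangle $X\to M\to M'$ with $X\in\cX_a$ and $M'\in\cU[1]$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{perfconv}
If $\Perf_A$ is $\infty$-geometric and $D(A)$ is weakly approximable, then $A$ is proper and almost smooth.
\end{proposition}
\begin{proof}
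Properness follows from Theorem \ref{criterion}, so the module $T$ is defined.

\smallskip
\emph{Step 1: $T\in\cX_{a'}$ for some $a'$.} We begin with a case of \cite[Lemma 3.9]{BNP}. Let $T_r\to T$ be the truncation lying in $\cU[-r]$. Choose a triangle $X\to T_r\to M'$ with $X\in\cX_a[-r]$ and $M'\in\cU[1-r]$, and note that $X\in\cU[-r]$. For $r>a$, connectivity of $T$ gives
\[
\rH_0\Hom(X,T_r)=\rH_0\Hom(X,T)=0.
\]
So $T_r$ is a summand of $M'$, and $T_r\simeq T_{r-1}$. The cone of $T_a\to T$ is thus right orthogonal to every $\cU[-r]$, and hence vanishes. Therefore $T\in\cU[-a]$.

Applying condition (2) repeatedly gives a triangle $X\to T\to M'$ with $X\in\cX_{a'}$ for some $a'$, and with $M'$ $1$-connective. The second map is null, so $T\in\cX_{a'}$.

\smallskip
\emph{Step 2: $T$ has finite level.} Choose a chart $\Spec B\to\Perf_A$ through the $R$-point $P_0=\bigoplus_{|i|\le a'}A[i]$, carrying a module $P$. Let $\cY$ be the class of $A$-modules $P\ten_BN$, where $N$ is a discrete left $B$-module which is projective over $R$. This class contains $P_0$ and is closed under sums. Each of its objects lies in some $\thick(A^{(J)})$, because $P\in\thick(A\ten B)$.

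We claim that $\cY$ is closed under extensions. Given $N$ and $N'$, let $W$ be the discrete $B$-bimodule $\Hom_R(N,N')$. Since $P$ is perfect over $B$,
\[
\Hom_A(P\ten_BN,P\ten_BN')\simeq\Hom_{A\ten B}(P,P\ten_BW).
\]
By \eqref{tgt}, a class $\xi$ in $\rH_{-1}$ of this complex determines a deformation $\tilde P$ of $P$ over $B\oplus W$. This is the extension of $P$ by $P\ten_BW$ with class $\xi$.

The algebra $B\oplus W$ acts on $N\oplus N'$ by triangular matrices. The module $\tilde P\ten_{B\oplus W}(N\oplus N')$ is the pushout of $\tilde P\ten_BN$ along the evaluation $W\ten_BN\to N'$. So it is the extension of $P\ten_BN$ by $P\ten_BN'$ with class $\xi$. As the chart is submersive, $\tilde P$ is the base change of $P$ along some section $\theta\co B\to B\oplus W$. The extension is therefore $P\ten_B(N\oplus N')$, with $B$ acting through $\theta$. This proves the claim.

It follows that every object of $\cX_{a'}$, and in particular $T$, is a summand of an object of $\cY$.

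\smallskip
\emph{Step 3: $A$ is almost smooth.} We now have $T\in\thick(A^{(J)})$, and so $T^\vee\in\thick(A\ten R^J)$ as a left module. Consider the bar resolution of $A\simeq T^\vee\ten_\Lambda T$, with terms $T^\vee\ten\Lambda^{\ten p}\ten T$. These terms all lie in $D(A^e)_{\ge-m}$, for a single $m$. They also lie in the thick subcategory generated by the bimodules $A^e\ten W$, for $W\in D(R)$. Thus $A\in D(A^e)_{\ge-m}$, and the $n$-skeleton $X_n\to A$ lies in that thick subcategory and has cone in $D(A^e)_{\ge n+1-m}$.

Set $M_0=A$, and let $M_{r+1}$ be the cone of $A^e\ten M_r\to M_r$. Each $M_r$ is perfect over $R$, so the fibre $E_r$ of $A\to M_r$ is a perfect bimodule. Each map $M_r\to M_{r+1}$ is null over $R$. Hence $\LLim_r\Hom_{A^e}(X,M_r)=0$ for $X=A^e\ten W$, and therefore for $X=X_n$. So $X_n\to A$ factors through some $E_r$.

Fix $i$, and take $n$ large. For all coconnective $Q$, the composite
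\[
\rH_i\Hom_{A^e}(A,Q)\to\rH_i\Hom_{A^e}(E_r,Q)\to\rH_i\Hom_{A^e}(X_n,Q)
\]
is then an isomorphism. The first functor is thus a retract of the second, so it preserves filtered colimits of coconnective bimodules. Lemma \ref{pcohlemma} completes the proof.
\end{proof}

\subsubsection{The characterisation}

\begin{theorem}\label{mainthm}
For a DGAA $A$ over a commutative ring $R$, the following are equivalent:
\begin{enumerate}
\item $A$ is proper and almost smooth;
\item $\Perf_A$ and $\Mor(A,-)$ are both $\infty$-geometric;
\item $A$ is proper and $\Mor(A,-)$ is $\infty$-geometric;
\item $\Perf_A$ is $\infty$-geometric and $D(A)$ is weakly approximable.
\end{enumerate}
\end{theorem}
\begin{proof}
Recall that $\Mor(A,-)=\Ps_{A^{\op}}$, and that (1) is invariant under passing to $A^{\op}$. Theorems \ref{perfthm} and \ref{morthm} give $(1)\Rightarrow(2)$. Theorem \ref{criterion} gives $(2)\Rightarrow(3)$, and Proposition \ref{morconv} gives $(3)\Rightarrow(1)$.

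If (1) holds, then $T$ lies in some $\cX_a$ by Lemma \ref{levellemma}. By Lemma \ref{Tlemma}(1), the aisle of connective modules then exhibits $D(A)$ as weakly approximable, so $(1)\Rightarrow(4)$. The converse is Proposition \ref{perfconv}.
\end{proof}

\begin{remarks}
Properness cannot be removed from (3), by Proposition \ref{TVprop}. We have not been able to decide whether weak approximability can be removed from (4). Without it, the exact condition for $\Perf_A$ to be geometric is that of Theorem \ref{criterion}.

By Examples \ref{exs}, both prestacks are $\infty$-geometric for every flat proper scheme $X$ over a Noetherian ring. In that case, $\Perf_A(B)$ is the space of compact $B$-module objects in $D_{qc}(X)$.

If $\mathbb Q\subset R$, we may restrict to commutative dg algebras and sheafify, as in \cite[Remarks 2.34]{NC}. Theorem \ref{morthm} then shows that the moduli stack of objects of \cite{TV} is locally geometric for every proper almost smooth DGAA, whether or not it is of finite type.
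\end{remarks}

\end{document}
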